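\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bR}{\mathbb{R}}

\begin{document}

\title[Interfaces that change topology]{Gradient estimates and blow-up for parabolic equations with interfaces that change topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study heat conduction in two phases separated by an interface which is smooth in space-time, near a nondegenerate point where the topology of the phases changes. We determine the exact growth of the gradient at such a point. The gradient stays bounded when an inclusion is created. It generically blows up at a power rate at every merging or splitting, however small the jump of the conductivity is. When a round inclusion disappears, the gradients of all solutions stay bounded if and only if the inclusion is the better conductor.
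\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the parabolic equation
\begin{equation}\label{eq}
u_t-\Div(aDu)=0\quad\text{in }\cC_1:=(-1,1)\times B_1,
\end{equation}
where $B_1$ is the unit ball of $\bR^d$, $d\ge2$. The scalar conductivity $a$ jumps across the hypersurface $\{t=\psi(x)\}$:
\[
a=a^-\ \text{ in }\{t<\psi(x)\},\qquad a=a^+\ \text{ in }\{t>\psi(x)\}.
\]
For some $\nu,\delta\in(0,1)$ and $K\ge1$, we assume that
\begin{equation}\label{ass1}
\nu\le a^\pm\le\nu^{-1},\qquad \|a^\pm\|_{C^\delta(\cC_1)}+\|\psi\|_{C^{2,\delta}(B_1)}\le K,
\end{equation}
and that the origin is a nondegenerate critical point of $\psi$:
\begin{equation}\label{ass2}
\psi(0)=0,\qquad D\psi(0)=0,\qquad |D\psi(x)|\ge K^{-1}|x|\quad\text{in }B_1.
\end{equation}
After a rotation, the quadratic part of $\psi$ is $q(x)=\sum_i q_ix_i^2$ with all $q_i\ne0$.

This is the generic way in which two phases described by a smooth level set function change their topology; see \cite[Section 2]{OR2}. If $q$ is positive definite, an inclusion of the phase $+$ is created at $t=0$. If $q$ is negative definite, an inclusion of the phase $-$ disappears. If $q$ is indefinite, the interface passes through a saddle. For $d=2,3$, this means that two pieces of a phase merge or that a neck breaks.

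Our purpose is to decide whether $Du$ remains bounded through these events. The question comes from the theory of composite materials, where $Du$ is the field or the stress. Bonnetier and Vogelius \cite{BV} showed that the gradient is bounded between two touching discs. Li and Vogelius \cite{LV} proved a bound which is independent of the distances between general smooth inclusions, and Li and Nirenberg \cite{LN} extended it to systems. Parabolic versions for interfaces at rest are in \cite{FKNN,LL}. Moving interfaces were treated by Dong and Xu \cite{DX}, and for systems of any order by Dong, Li, and Xu \cite{DLX}. In the second-order case, these two papers require the interfaces to be graphs $x_d=h(t,x')$ which are $C^{1,\mathrm{Dini}}$ in $x'$ and $C^{\gamma_0}$ in $t$, with $\gamma_0>1/2$. Inclusions may therefore touch, but they may not merge, split, appear, or disappear.

Less is known once the topology changes. Olshanskii and Reusken proved well-posedness of the Dirichlet problem for the heat equation in most of the generic scenarios \cite{OR2}. Their finite element analysis \cite{OR1} has to assume regularity of the solution, and they point to regularity through a change of topology as an open problem. We answer the two-phase version of this question at the level of the gradient.

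Several earlier works are close in spirit. For boundary value problems, smoothness at a point where the boundary is tangent to a time slice was studied by Kondrat'ev \cite{Ko}, Kohn and Nirenberg \cite{KN}, and Feigin \cite{Fe}. The idea of reading it off from homogeneous solutions of a model problem is Kondrat'ev's. Self-similar constructions of singular solutions can be found in \cite{CS,Kr}. For stationary interfaces which cross, the singularities were computed by Piccinini and Spagnolo \cite{PS} and Kellogg \cite{Ke}. We are not aware of an earlier result on the gradient for \eqref{eq} at a saddle.

Near the origin, the medium does not approach a laminate at small scales, so the estimates of \cite{DX,DLX} can only be used away from that point. We freeze $a$ to a self-similar coefficient instead. The resulting eigenvalue problem has a coefficient that jumps across a quadric, and in general it is neither separable nor symmetric. We locate its first exponent by observing that every coordinate function $x_i$ is a subsolution or a supersolution in $\{x_i>0\}$. At a saddle, one of them is always a subsolution.

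We now fix the notation. For $z=(t,x)$ and $r>0$, put
\[
|z|_*=\max\{|t|^{1/2},|x|\},\qquad Q_r=(-r^2,0)\times B_r,\qquad \cC_r=(-r^2,r^2)\times B_r,
\]
and $T_ru(t,x)=u(r^2t,rx)$. We write $Q_r^+=Q_r\cap\{x_1>0\}$, and $\partial_p$ for the parabolic boundary. A solution in $Q_r$ means a weak solution with finite energy in $Q_{r'}$ for every $r'<r$, and similarly for $\cC_r$. We always take its continuous representative. Let $k_\pm=a^\pm(0)$, and define
\[
\bar a=k_-\ \text{ in }\{t<q(x)\},\qquad \bar a=k_+\ \text{ in }\{t>q(x)\}.
\]
Note that $T_r\bar a=\bar a$ for all $r>0$.

\begin{definition}\label{defhom}
A \emph{homogeneous solution} of degree $\lambda\in\mathbb C$ is a nonconstant complex-valued function $h$ which solves $h_t-\Div(\bar aDh)=0$ in every $Q_r$ and satisfies $T_rh=r^\lambda h$ for all $r>0$. We denote by $\alpha=\alpha(k_-,k_+,q)$ the infimum of $\re\lambda$ over all homogeneous solutions.
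\end{definition}

Our first theorem says that $\alpha$ governs the regularity for \eqref{eq}.

\begin{theorem}\label{thm1}
Assume \eqref{ass1} and \eqref{ass2}. Then $0<\alpha<\infty$, and there is an integer $J=J(k_-,k_+,q)\ge0$ such that the following holds with
\[
\omega(r)=r^\alpha(1+|\log r|)^J.
\]

{\rm(i)} If $R\in(0,1]$ and $u$ is a bounded solution of \eqref{eq} in $\cC_R$, then
\begin{equation}\label{upper}
|u(z)-u(0)|+|z|_*|Du(z)|\le N\omega(|z|_*)\|u\|_{L_\infty(\cC_R)}\quad\text{a.e. in }\cC_{R/2},
\end{equation}
where $N=N(d,\nu,\delta,K,k_\pm,q,R)$.

{\rm(ii)} There is $R_0>0$ with the following property. For $R\le R_0$, the Banach space of bounded solutions in $\cC_R$ has a proper closed subspace $\mathcal Z$ such that
\begin{equation}\label{lower}
\liminf_{r\to0}\frac{1}{\omega(r)}\osc_{Q_r}u>0\quad\text{for every }u\notin\mathcal Z.
\end{equation}

{\rm(iii)} If $\alpha<1$, $R\le R_0$, and $u\notin\mathcal Z$, then $\|Du(t,\cdot)\|_{L_\infty(B_{R/2})}$ is comparable to $|t|^{(\alpha-1)/2}|\log|t||^J$ as $t\uparrow0$. Moreover, $Du\in L_s(\cC_{R/2})$ if and only if $s<(d+2)/(1-\alpha)$.
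\end{theorem}

The second theorem compares $\alpha$ with $1$.

\begin{theorem}\label{thm2}
Let $k_-\ne k_+$.

{\rm(i)} If $q$ is positive definite, then $\alpha=1$ and $J=0$.

{\rm(ii)} If $q$ is indefinite, then $\alpha<1$.

{\rm(iii)} If $q$ is negative definite and $k_-<k_+$, then $\alpha<1$.

{\rm(iv)} If $q$ is negative definite and $k_->k_+$, then $\alpha>1$ provided that
\[
\frac{\max_i|q_i|}{\min_i|q_i|}\le1+\varepsilon_1\qquad\text{or}\qquad\frac{k_-}{k_+}\le1+\varepsilon_2.
\]
Here $\varepsilon_1=\varepsilon_1(d,k_-/k_+)>0$ and $\varepsilon_2=\varepsilon_2(d)>0$.

{\rm(v)} For $q=\Lambda(x_1^2-x_2^2)+\sum_{i\ge3}x_i^2$, we have
\[
\limsup_{\Lambda\to\infty}\alpha\le\beta_0:=\frac4\pi\arctan\sqrt{\frac{\min\{k_-,k_+\}}{\max\{k_-,k_+\}}}.
\]
\end{theorem}

\begin{remark}
The Li--Vogelius estimate thus survives the creation of an inclusion, but it fails at every saddle and for every contrast. Theorem \ref{thm1} shows that $Du\in L_{d+2}$ near the origin in all cases. By Theorem \ref{thm2} (v), $d+2$ cannot be replaced by a larger exponent that is independent of $k_\pm$ and $q$. A consequence for interfaces moving by mean curvature is given in Remark \ref{mcf}.
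\end{remark}

\begin{remark}
Theorem \ref{thm2} leaves one case undecided: the disappearance of a better conducting inclusion when neither condition in (iv) holds. Theorem \ref{thm1} applies there, but we do not know the sign of $\alpha-1$.
\end{remark}

\section{Auxiliary estimates}

Let $\cA$ be the set of measurable functions $b:\bR^{d+1}\to[\nu,\nu^{-1}]$. We extend $a$ by $1$ outside $\cC_1$. A $b$-solution is a solution of $u_t-\Div(bDu)=0$. We use the maximum principle, the De Giorgi--Nash--Moser H\"older estimate, the Harnack inequality, and the weak Harnack inequality for nonnegative supersolutions; see \cite{LSU,Tr}. Local boundedness and the Poincar\'e inequality for solutions give
\begin{equation}\label{poinc}
\osc_{Q_r}u\le Nr^{-d/2}\|Du\|_{L_2(Q_{2r})}.
\end{equation}
We also need the parabolic Meyers estimate (see \cite{GS}). There is $p_1=p_1(d,\nu)>2$ such that, if $w_t-\Div(bDw)=g+\Div f$ in $Q_R$, then for $r<R$ and $2\le s\le p_1$,
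\begin{equation}\label{meyers}
\|w\|_{L_s(Q_r)}+\|Dw\|_{L_s(Q_r)}\le N\big(\|w\|_{L_2(Q_R)}+\|f\|_{L_s(Q_R)}+\|g\|_{L_s(Q_R)}\big),
\end{equation}
where $N=N(d,\nu,r,R)$.

Fix $p\in(2,p_1)$, and let $X$ be the complex Banach space $L_p((-1,0);W_p^1(B_1))$ modulo constants. By local boundedness and \eqref{meyers}, every $b$-solution in $Q_{2r}$ satisfies
\begin{equation}\label{equiv}
N^{-1}\osc_{Q_{r/2}}u\le\|T_ru\|_X\le N\osc_{Q_{2r}}u.
\end{equation}
The first lemma extends the dilation $T_{1/4}$ from $b$-solutions to a compact operator on all of $X$. This lets us compare different coefficients in a single space.

\begin{lemma}\label{lemS}
For each $b\in\cA$ there is a compact linear operator $S_b$ on $X$ with the following properties.

{\rm(a)} $S_b\phi$ is the restriction to $Q_1$ of a $T_{1/4}b$-solution in $\cC_2$.

{\rm(b)} If $\phi\in X$ is a $b$-solution in $Q_1$, then $S_b\phi=T_{1/4}\phi$.

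{\rm(c)} $\|S_b-S_{b'}\|\le N\|b-b'\|_{L_1(Q_1)}^\gamma$, where $N,\gamma>0$ depend only on $d,\nu,p$.

{\rm(d)} If $b$ and $\phi$ are even in $x_i$, then so is $S_b\phi$.
\end{lemma}

\begin{proof}
Replace $b$ by $1$ outside $\cC_1$. Take a smooth function $\zeta$ on $\{t\le0\}$, radial in $x$, which equals $1$ in $Q_{1/2}$ and vanishes outside $\overline{Q_{3/4}}$. Given $\phi\in L_p((-1,0);W_p^1(B_1))$, let $w$ be the finite energy solution of
\[
w_t-\Div(bDw)=\chi_{Q_1}(\zeta_t\phi-bD\zeta\cdot D\phi)-\Div(\chi_{Q_1}b\phi D\zeta)\quad\text{in }(-\infty,1)\times\bR^d
\]
which vanishes for $t\le-1$. Set $S_b\phi=T_{1/4}w$.

The right-hand side vanishes in $\cC_{1/2}$, which gives (a). If $\phi$ is a $b$-solution, then $\zeta\phi$ solves the same problem for $t<0$, so $w=\zeta\phi$ there. This gives (b), and it shows that constants are mapped to constants. Property (d) follows from uniqueness.

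The energy estimate and \eqref{meyers} yield
\begin{equation}\label{wbound}
\|w\|_{L_2(Q_2)}+\|Dw\|_{L_p(Q_1)}+\big\||w|+|Dw|\big\|_{L_{p_1}(Q_{1/4})}\le N\|\phi\|.
\end{equation}
For a bounded sequence of functions $\phi$, the H\"older estimate provides a subsequence along which $w$ converges uniformly in $Q_{3/8}$. By \eqref{meyers} applied to differences, $T_{1/4}w$ converges in $X$. Hence $S_b$ is compact.

Finally, let $w'$ correspond to $b'$. For $t<0$, the function $v=w-w'$ satisfies
\[
v_t-\Div(bDv)=\Div\big(\chi_{Q_1}(b-b')(Dw'-\phi D\zeta)\big)-\chi_{Q_1}(b-b')D\zeta\cdot D\phi.
\]
By the energy estimate, H\"older's inequality, and \eqref{wbound},
\[
\big\||v|+|Dv|\big\|_{L_2(Q_1)}\le N\|b-b'\|_{L_1(Q_1)}^{1/2-1/p}\|\phi\|.
\]
Interpolating with the $L_{p_1}$-bound in \eqref{wbound}, we obtain (c).
\end{proof}

We write $\varrho(S)$ for the spectral radius of $S$. It is continuous, with respect to the operator norm, on the set of compact operators \cite[Chapter IV, \S3]{Ka}. Definition \ref{defhom} makes sense for any dilation invariant $b\in\cA$ in place of $\bar a$.

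\begin{lemma}\label{lemrho}
Let $b\in\cA$ satisfy $T_rb=b$ for all $r>0$. Then $\varrho(S_b)<1$, and the nonzero eigenvalues of $S_b$ are exactly the numbers $4^{-\lambda}$, where $\lambda$ is the degree of a homogeneous $b$-solution.
\end{lemma}

\begin{proof}
A homogeneous solution of degree $\lambda$ is an eigenvector with eigenvalue $4^{-\lambda}$, by Lemma \ref{lemS} (b).

Conversely, let $\mu\ne0$ be an eigenvalue, and let $E$ be its finite-dimensional eigenspace. By Lemma \ref{lemS} (a) and (b), we may identify $E$ with the space of $b$-solutions $h\in X\cap C(\overline{Q_1})$ such that $h(0)=0$ and $T_{1/4}h=\mu h$. Since $\mu^jh=T_{4^{-j}}h\to0$ uniformly, we have $|\mu|<1$.

The operators $T_r$, $0<r\le1$, commute and preserve $E$. So they have a common eigenvector $h\in E$, say $T_rh=m(r)h$. The function $m$ is continuous and multiplicative, and $m(1/4)=\mu$. Therefore $m(r)=r^\lambda$ with $4^{-\lambda}=\mu$, and $h$ extends to $\{t<0\}$ by scaling.
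\end{proof}

The next estimate carries information forward in time.

\begin{lemma}\label{lemfwd}
Let $b\in\cA$, $\beta,M>0$, and $0<r\le R$. Let $u$ be a real $b$-solution in $(t_0,t_0+r^2)\times B_R$ which is continuous in the closure. Suppose that
\[
|u(t_0,x)|\le M(1+|x|/r)^\beta,\qquad |u|\le M(R/r)^\beta.
\]
Then $|u|\le N(d,\nu,\beta)M$ in $(t_0,t_0+r^2)\times B_r$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution, and put
\[
W(t,x)=\int_{\bR^d}\Gamma(t,x;t_0,y)(1+|y|/r)^\beta\,dy.
\]
The quotient $(1+|y|/r)/(1+|x|/r)$ and its reciprocal are at most $1+|x-y|/r$. Hence Aronson's two-sided Gaussian bounds \cite{Ar} show that $W$ is comparable to $(1+|x|/r)^\beta$ for $0\le t-t_0\le r^2$. Thus $|u|\le NMW$ on the parabolic boundary, and the maximum principle applies.
\end{proof}

\begin{lemma}\label{lemgrad}
Let $r\le1/2$, and let $u$ be a solution of \eqref{eq} in $\cC_{2r}$. Then
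\[
\|Du\|_{L_\infty(\cC_r\setminus\cC_{r/2})}\le N(d,\nu,\delta,K)\,r^{-1}\osc_{\cC_{2r}}u.
\]
The same is true with the cylinders $Q$ in place of $\cC$.
\end{lemma}

\begin{proof}
We use the following special case of \cite{DX} and \cite[Theorem 1.2]{DLX}. If the coefficient is H\"older continuous on each side of a $C^2$ graph $x_d=h(t,x')$, then a solution $v$ in $Q_1$ satisfies
\[
\|Dv\|_{L_\infty(Q_{1/2})}\le N\big(\|Dv\|_{L_1(Q_1)}+\|v\|_{L_2(Q_1)}\big).
\]
Here $N$ depends only on $d$, $\nu$, the H\"older exponent, and the norms of the coefficient and of $h$.

The interface for $T_ru$ is $\{t=\psi_r(x)\}$, where $\psi_r(x)=r^{-2}\psi(rx)$. The functions $\psi_r$ are uniformly bounded in $C^2(B_2)$, and $|\psi_r(x)|\le N|x|^2$. So at points of this interface with $|z|_*\ge1/4$, we have $|x|\ge N^{-1}$, and then $|D\psi_r(x)|\ge N^{-1}$ by \eqref{ass2}. Near such a point, after a rotation in $x$, the interface is a graph $x_d=h(t,x')$ with uniform $C^2$ bounds. The lemma follows from the quoted estimate, the Caccioppoli inequality, and a covering by backward cylinders of a fixed small size.
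\end{proof}

The last lemma of this section is the main tool for Theorem \ref{thm2}. Let $U\in C(\overline{Q_1})$ be the solution of
\begin{equation}\label{defU}
U_t-\Div(\bar aDU)=0\ \text{ in }Q_1,\qquad U=x_1\ \text{ on }\partial_pQ_1.
\end{equation}
Since $\bar a$ is even in $x_1$, the function $U$ is odd in $x_1$. Thus $U=x_1$ on all of $\partial_pQ_1^+$. By the maximum principle and the Harnack inequality, $U>0$ in $Q_1^+$.

\begin{lemma}\label{lemU}
Suppose that $q$ takes a negative value. Then there are $\theta,c\in(0,1)$ such that, in $Q_\theta^+$,
\[
U\ge(1+c)x_1\ \text{ if }(k_--k_+)q_1>0,\qquad U\le(1-c)x_1\ \text{ if }(k_--k_+)q_1<0.
\]
\end{lemma}

\begin{proof}
Let $\sigma=\pm1$ be the sign of $(k_--k_+)q_1$. Since $\bar a=k_++(k_--k_+)\chi_{\{q>t\}}$, the function $\sigma\bar a$ is nondecreasing in $x_1$ for $x_1>0$. Hence $W=\sigma(U-x_1)$ satisfies
\begin{equation}\label{eqW}
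W_t-\Div(\bar aDW)=\sigma D_1\bar a\ge0\ \text{ in }Q_1^+,\qquad W=0\ \text{ on }\partial_pQ_1^+,
\end{equation}
and so $W\ge0$ in $Q_1^+$. By assumption, there is $(t_0,x_0)\in Q_1^+$ with $t_0=q(x_0)<0$. At this point $D_1q\neq0$, so the measure $D_1\bar a$ is nonzero in every neighborhood of it. By \eqref{eqW}, $W$ does not vanish identically in any such neighborhood.

We need a lower bound for $V=W/x_1$ up to $\{x_1=0\}$, including the origin. Let $0\le\eta\in C_0^\infty(Q_1^+)$. Testing \eqref{defU} with $x_1\eta$ and using $x_1^2DV=\sigma(x_1DU-Ue_1)$, we get
\begin{equation}\label{super}
\int_{Q_1^+}x_1^2\big(-V\eta_t+\bar aDV\cdot D\eta\big)\,dz=-\int_{Q_1^+}\sigma\bar a\,D_1(U\eta)\,dz\ge0.
\end{equation}
The inequality holds because $U\eta\ge0$ has compact support and $\sigma\bar a$ is nondecreasing in $x_1$.

We remove the weight by the classical device of regarding $x_1$ as a radial variable in $\bR^3$. Let $y=(\xi,x_2,\dots,x_d)\in\bR^{d+2}$ with $\xi\in\bR^3$ and $x_1=|\xi|$. Then $V$ and $\bar a$ become functions on the cylinder $(-1,0)\times\{|y|<1\}$, and Lebesgue measure in $y$ corresponds to $4\pi x_1^2\,dx$. Since $x_1V=W$ and $x_1|DV|\le|DW|+W/x_1$, Hardy's inequality shows that $V$ has finite energy in this cylinder.

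Averaging test functions over rotations of $\xi$, we see from \eqref{super} that
\[
V_t-\Div_y(\bar aD_yV)\ge0\quad\text{for }\xi\ne0.
\]
The set $\{\xi=0\}$ has codimension three, so the gradient of a cutoff function at distance $\varepsilon$ from it tends to zero in $L_2$. Therefore $V$ is a nonnegative supersolution in the whole cylinder. It is not identically zero in $\{t<t_0/2\}$. The weak Harnack inequality now gives $V\ge c>0$ in $Q_\theta^+$ for $\theta^2=|t_0|/4$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Set $S=S_{\bar a}$ and $\varrho=\varrho(S)$. The proof has four steps.

\medskip
{\bf Step 1. The exponent.} Let $z_j=(-4^{-j},2^{-j}e_1)$ for $j\ge1$. The function $T_{2^{1-j}}U$ is a positive $\bar a$-solution in $Q_1^+$. The Harnack inequality between $z_1$ and $z_2$ gives $U(z_{j+1})\ge c_0U(z_j)$, with $c_0>0$ independent of $j$. By \eqref{equiv} and Lemma \ref{lemS} (b),
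\begin{equation}\label{oscU}
\osc_{Q_{4^{-j-1}}}U\le N\|S^jT_{1/2}U\|_X.
\end{equation}
Since $U(0)=0$, it follows that $\varrho\ge c_0^2>0$. By Lemma \ref{lemrho}, we have $\varrho=4^{-\alpha}$ and $0<\alpha<\infty$.

Let $H$, $H_0$, and $J$ be associated with $S$ as in the Appendix. The elements of $H$ are $\bar a$-solutions, and $S$ acts on them as $T_{1/4}$. So $J$ depends only on $\bar a$. Note that $\varrho^j(1+j)^J$ is comparable to $\omega(4^{-j})$.

\medskip
{\bf Step 2. The upper bound.} By \eqref{ass1}, we have $|r^{-2}\psi(rx)-q(x)|\le Nr^\delta$ in $B_1$. Hence $\|T_ra-\bar a\|_{L_1(Q_1)}\le Nr^\delta$ for $r\le1$. For $r_0\le1$, put $r_j=4^{-j}r_0$ and $S_j=S_{T_{r_j}a}$. Lemma \ref{lemS} (c) gives
\begin{equation}\label{pert}
\|S_j-S\|\le\varepsilon\,4^{-j\gamma\delta},\qquad\varepsilon:=Nr_0^{\gamma\delta}.
\end{equation}

Let $u$ be a solution in $\cC_R$ with $\|u\|_{L_\infty(\cC_R)}\le1$. Fix $r_0\le R/2$ so that $\varepsilon\le1$. The functions $\phi_j=T_{r_j}u$ satisfy $\phi_{j+1}=S_j\phi_j$. By Lemma \ref{lemA}, there are $h\in H$ and $\varrho_1<\varrho$ such that
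\begin{equation}\label{asym}
\|h\|_X\le N,\qquad\|T_{r_j}u-S^jh\|_X\le N\varrho_1^j.
\end{equation}
In view of \eqref{equiv} and \eqref{jordan1}, this implies
\begin{equation}\label{back}
\osc_{Q_r}u\le N\omega(r),\qquad0<r\le R.
\end{equation}
In particular, for $r\le R/2$ and $x\in B_{R/2}$,
\[
|u(0,x)-u(0)|\le N\omega(|x|)\le N\omega(r)(1+|x|/r)^\alpha.
\]
We apply Lemma \ref{lemfwd} to $u-u(0)$ with $t_0=0$, $\beta=\alpha$, $M=N\omega(r)$, and $R/2$ in place of $R$. This yields \eqref{back} with $\cC_r$ in place of $Q_r$. Together with Lemma \ref{lemgrad}, it proves \eqref{upper}.

\medskip
{\bf Step 3. The lower bound.} Let $\mathcal Z$ be the set of bounded solutions in $\cC_R$ such that $\osc_{Q_r}u=o(\omega(r))$ as $r\to0$. It is a linear subspace, and it is closed by \eqref{back}. By \eqref{asym}, \eqref{equiv}, and \eqref{jordan2}, a solution belongs to $\mathcal Z$ if $h\in H_0$, and it satisfies \eqref{lower} if $h\notin H_0$.

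It remains to show that $\mathcal Z$ is proper. Fix $\phi_0\in H\setminus H_0$, take $r_0=4R$ with $R$ small, and define $\phi_{j+1}=S_j\phi_j$. By Lemma \ref{lemS} (a), $\phi_1=T_Ru$ for a complex-valued solution $u$ of \eqref{eq} in $\cC_{2R}$. By Lemma \ref{lemS} (b), $\phi_j=T_{r_j}u$ for all $j\ge1$.

The vector $h$ given by Lemma \ref{lemA} for this sequence satisfies $\|h-\phi_0\|_X\le NR^{\gamma\delta}\|\phi_0\|_X$. So $h\notin H_0$ if $R\le R_0$ and $R_0$ is small. Consequently, the real part or the imaginary part of $u$ lies outside $\mathcal Z$. This proves (ii).

\medskip
{\bf Step 4. The blow-up rate.} Let $\alpha<1$ and $u\notin\mathcal Z$. Put $G(r)=\|Du(-r^2,\cdot)\|_{L_\infty(B_{R/2})}$. By \eqref{upper} and the continuity of $u$, we have $G(r)\le N\omega(r)/r$ for all small $r$. On the other hand, Lemma \ref{lemfwd} applied to $u-u(-r^2,0)$ with $t_0=-r^2$ and $\beta=1$ gives
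\[
\osc_{Q_r}u\le Nr\big(G(r)+R^{-1}\|u\|_{L_\infty(\cC_R)}\big).
\]
Since $r=o(\omega(r))$, it follows from \eqref{lower} that $G(r)\ge c\,\omega(r)/r$ for small $r$, with $c>0$.

Let $s_0=(d+2)/(1-\alpha)$. By \eqref{upper}, $Du\in L_s(\cC_{R/2})$ for $s<s_0$. If $Du$ belonged to $L_{s_0}(\cC_{R/2})$, then \eqref{poinc} and H\"older's inequality would give
\[
\osc_{Q_r}u\le Nr^\alpha\|Du\|_{L_{s_0}(Q_{2r})}=o(r^\alpha),
\]
contrary to \eqref{lower}. The theorem is proved.\qed

\section{Proof of Theorem \ref{thm2}}

We begin with two lemmas on a disappearing inclusion which is the better conductor.

\begin{lemma}\label{lemodd}
Let $q$ be negative definite and $k_->k_+$. Then every homogeneous solution of degree $\lambda$ with $\re\lambda\le1$ is even in each $x_i$.
\end{lemma}

\begin{proof}
Otherwise, after relabeling the coordinates and taking the odd part, we obtain a homogeneous solution $h$ of degree $\lambda$ which is odd in $x_1$. By Lemma \ref{lemgrad} and scaling, $Dh$ is bounded in $Q_2\setminus Q_{1/2}$. So there is a smallest constant $M<\infty$ such that $|h|\le Mx_1$ on $\partial_pQ_1^+$.

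The maximum principle, applied to $\re(e^{i\vartheta}h)$ for all $\vartheta\in\bR$, gives $|h|\le MU$ in $Q_1^+$. In particular, $M>0$. Since $(k_--k_+)q_1<0$, Lemma \ref{lemU} yields $|h|\le M(1-c)x_1$ on $\partial_pQ_\theta^+$. By homogeneity and the minimality of $M$, we get $\theta^{\re\lambda-1}\le1-c$. This contradicts $\re\lambda\le1$.
\end{proof}

\begin{lemma}\label{lemround}
If $q=-|x|^2/\ell^2$ with $\ell>0$, and $k_->k_+$, then $\alpha>1$.
\end{lemma}

\begin{proof}
The infimum defining $\alpha$ is attained, by Lemma \ref{lemrho} and the compactness of $S$. Suppose that $h$ is a homogeneous solution with $\re\lambda\le1$. Lemma \ref{lemodd} applies in every orthonormal frame, so $h$ is radial. Thus $h=(-t)^{\lambda/2}f(y)$ with $y=|x|/\sqrt{-t}$, and
\[
y^{1-d}(y^{d-1}bf')'-\frac y2f'+\frac\lambda2f=0,
\]
where $b=k_-$ for $y<\ell$ and $b=k_+$ for $y>\ell$.

We work with the flux $F=bf'$, which is locally Lipschitz on $(0,\infty)$ and not identically zero. Set
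\[
\rho(y)=y^{d-1}\exp\Big(-\int_0^y\frac{s}{2b(s)}\,ds\Big),\qquad m=\frac{\rho'}{\rho}=\frac{d-1}{y}-\frac{y}{2b}.
\]
The equation becomes $(\rho F)'=-\frac\lambda2\rho f$. Near $y=0$ we have $F=O(y)$, because $h$ is smooth near the axis for $t<0$. At infinity, $f$ and $F$ grow at most polynomially, by homogeneity and Lemma \ref{lemgrad}. So no boundary terms arise in the following two integrations by parts, which are a one-dimensional form of the Bakry--\'Emery argument \cite{BE}. First,
\[
\int_0^\infty\rho|F'+mF|^2\,dy=-\frac\lambda2\int_0^\infty f\,(\rho\bar F)'\,dy=\lambda\int_0^\infty\frac{\rho|F|^2}{2b}\,dy.
\]
Second, expanding the square,
\begin{align*}
\int_0^\infty\rho|F'+mF|^2\,dy&=\int_0^\infty\rho|F'|^2\,dy+\int_0^\infty m\,(\rho|F|^2)'\,dy\\
&=\int_0^\infty\rho\Big(|F'|^2+\frac{d-1}{y^2}|F|^2+\frac{|F|^2}{2b}\Big)\,dy\\
&\quad+\frac\ell2\Big(\frac1{k_+}-\frac1{k_-}\Big)\rho(\ell)|F(\ell)|^2.
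\end{align*}
The last term is nonnegative since $k_->k_+$. Comparing the two identities, we find that $\lambda$ is real and $\lambda>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Here $\bar a=k_-$ for $t<0$, so $x_1$ is a homogeneous solution of degree $1$, and $\alpha\le1$. By Lemma \ref{lemS} (a), every $h\in H$ is smooth in $\overline{Q_1}$. Hence $\|S^jh\|_X=O(4^{-j})$. By \eqref{jordan2}, this forces $\alpha=1$ and $J=0$.

(ii) and (iii) In both cases $q$ takes a negative value, and $(k_--k_+)q_i>0$ for some $i$. We may assume that $i=1$. Let $\theta$ and $c$ be given by Lemma \ref{lemU}. We claim that
\begin{equation}\label{growth}
U\ge(1+c)^jx_1\quad\text{in }Q_{\theta^j}^+,\qquad j\ge1.
\end{equation}
For $j=1$, this is Lemma \ref{lemU}. If \eqref{growth} holds for some $j$, then the $\bar a$-solution $\theta^{-j}T_{\theta^j}U$ is at least $(1+c)^jx_1=(1+c)^jU$ on $\partial_pQ_1^+$. By the maximum principle and Lemma \ref{lemU},
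\[
\theta^{-j}T_{\theta^j}U\ge(1+c)^jU\ge(1+c)^{j+1}x_1\quad\text{in }Q_\theta^+.
\]
This is \eqref{growth} for $j+1$.

Define $\beta<1$ by $\theta^\beta=(1+c)\theta$. Then $\osc_{Q_{\theta^j}}U\ge\theta^{j\beta}$ for all $j\geq1$. Now \eqref{oscU} gives $\varrho\ge4^{-\beta}$, that is, $\alpha\le\beta<1$.

(iv) A rescaling of time does not change $\alpha$, so we assume that $k_+=1$. Suppose that the assertion fails. Then there are model coefficients $\bar a_n$, with negative definite forms $q^{(n)}$ and $k_-^{(n)}>1$, for which $\alpha\le1$ and one of the following holds:
\begin{itemize}
\item $k_-^{(n)}\to1$;
\item $k_-^{(n)}$ is fixed and $\max_i|q_i^{(n)}|/\min_i|q_i^{(n)}|\to1$.
\end{itemize}
Pass to a subsequence along which $|q_1^{(n)}|$ converges in $[0,\infty]$. Then $\bar a_n\to b$ in $L_1(Q_1)$, where $b$ is either a constant or a coefficient as in Lemma \ref{lemround}.

Let $X_e\subset X$ be the closed subspace of functions which are even in every $x_i$. It is invariant by Lemma \ref{lemS} (d). By Lemma \ref{lemodd}, the restriction of $S_{\bar a_n}$ to $X_e$ has spectral radius at least $1/4$. By Lemma \ref{lemS} (c), the same is true of $S_b$. So $S_b$ has an eigenvector $h\in X_e$ with an eigenvalue $\mu$ such that $|\mu|\ge1/4$.

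If $b$ is not constant, this contradicts Lemma \ref{lemround}. If $b$ is constant, then $h$ is smooth and $Dh(0)=0$. Thus $h(z)-h(0)=O(|z|_*^2)$, which implies $|\mu|\le1/16$. This is again a contradiction.

(v) As $\Lambda\to\infty$, the coefficient $\bar a$ converges in $L_1(Q_1)$ to the coefficient $b$ which equals $k_-$ for $|x_1|>|x_2|$ and $k_+$ otherwise. We recall the stationary $b$-solution from \cite{PS}. Interchanging $x_1$ and $x_2$ if necessary, assume that $k_->k_+$. In polar coordinates $(r,\vartheta)$ of the $(x_1,x_2)$-plane, set
\[
h=\begin{cases}
r^{\beta_0}\cos(\beta_0\vartheta),&|\vartheta|\le\pi/4,\\
r^{\beta_0}\cot(\beta_0\pi/4)\sin\big(\beta_0(\pi/2-|\vartheta|)\big),&\pi/4\le|\vartheta|\le\pi/2,
\end{cases}
\]
and extend $h$ as an odd function of $x_1$. It is continuous, and it is harmonic in each sector. Its flux is continuous because $\tan^2(\beta_0\pi/4)=k_+/k_-$. Hence $\varrho(S_b)\ge4^{-\beta_0}$. The assertion follows from Lemma \ref{lemS} (c) and the continuity of the spectral radius.
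\end{proof}

\begin{remark}\label{mcf}
Blow-up also occurs at degenerate critical points. Let $a^\pm=k_\pm$ be constants. Assume only that $\psi=q+o(|x|^2)$, where $q$ takes a negative value and $(k_--k_+)q_1>0$. Lemma \ref{lemU} and the proof of (ii) do not use nondegeneracy, so $\varrho>1/4$. In place of \eqref{pert}, we have $\sup_j\|S_j-S\|\to0$ as $r_0\to0$. Using Lemma \ref{lemB} in Step 3 of Section 3, we obtain a solution near the origin, and some $\beta<1$, such that $\osc_{Q_r}u$ is not $O(r^\beta)$. By \eqref{poinc}, its gradient is unbounded.

This applies when $\psi$ is the arrival time of a closed mean convex hypersurface moving by mean curvature. Colding and Minicozzi \cite{CM} proved that $\psi$ is twice differentiable, and that its Hessian at a critical point is a negative multiple of a nonzero orthogonal projection. Therefore, if the enclosed phase is the poorer conductor, the Lipschitz estimate fails at every singular point of the flow.
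\end{remark}

\appendix
\section{}

Here we prove the two perturbation results used above. They are of a classical type in the theory of difference equations; see, for instance, \cite{Co}.

Let $S$ be a compact operator on a complex Banach space $X$, with $\varrho=\varrho(S)>0$. Let $\Pi$ be the spectral projection for the eigenvalues of modulus $\varrho$, and let $H=\Pi X$. Then $\dim H<\infty$ and $\varrho_0:=\varrho(S(I-\Pi))<\varrho$.

Write $S|_H=\mathcal D+\mathcal N$, where $\mathcal D$ is diagonalizable, $\mathcal N$ is nilpotent, and the two commute. Let $J\ge0$ be the largest integer with $\mathcal N^J\ne0$, and put $H_0=\ker\mathcal N^J$. This is a proper subspace of $H$. For $h\in H$, we have $S^jh=\sum_{l\le J}\binom jl\mathcal D^{j-l}\mathcal N^lh$, and $\|\mathcal D^jh\|$ is comparable to $\varrho^j\|h\|$. Hence
\begin{equation}\label{jordan1}
\|S^jh\|\le N\varrho^j(1+j)^J\|h\|\quad\text{for }h\in H,
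\end{equation}
and
\begin{equation}\label{jordan2}
\lim_{j\to\infty}\frac{\|S^jh\|}{\varrho^jj^J}=0\ \text{ for }h\in H_0,\qquad
\liminf_{j\to\infty}\frac{\|S^jh\|}{\varrho^jj^J}>0\ \text{ for }h\in H\setminus H_0.
\end{equation}
In both lemmas below, the $S_j$ are bounded operators on $X$, and $\phi_{j+1}=S_j\phi_j$ for $j\ge0$.

\begin{lemma}\label{lemA}
Let $\tau\in(0,1)$ and $\varepsilon\in(0,1]$, and suppose that $\|S_j-S\|\le\varepsilon\tau^j$. Then there is $h\in H$ such that
\[
\|h-\Pi\phi_0\|\le N\varepsilon\|\phi_0\|,\qquad\|\phi_j-S^jh\|\le N\varrho_1^j\|\phi_0\|,
\]
where $N$ and $\varrho_1<\varrho$ depend only on $S$ and $\tau$.
\end{lemma}

\begin{proof}
Choose $\varrho_0<\varrho_1<\varrho<\varrho_2$ with $\tau\varrho_2<\varrho_1$. In the equivalent norm $\sup_{l\ge0}\varrho_2^{-l}\|S^l\phi\|$, the operator $S_j$ has norm at most $\varrho_2(1+N\tau^j)$. Therefore $\|\phi_j\|\le N\varrho_2^j\|\phi_0\|$, and $g_j=(S_j-S)\phi_j$ satisfies
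\[
\|g_j\|\le N\varepsilon(\tau\varrho_2)^j\|\phi_0\|.
\]
The operator $S$ is invertible on $H$, and for $l\ge0$ we have
\[
\|S^{-l}\Pi\|\le N\varrho_1^{-l},\qquad\|S^l(I-\Pi)\|\le N\varrho_1^l.
\]
So $h=\Pi\phi_0+\sum_{i\ge0}S^{-i-1}\Pi g_i$ is well defined and satisfies the first estimate. From $\phi_{j+1}=S\phi_j+g_j$, we obtain
\[
\phi_j-S^jh=S^j(I-\Pi)\phi_0+\sum_{i<j}S^{j-1-i}(I-\Pi)g_i-\sum_{i\ge j}S^{j-1-i}\Pi g_i.
\]
The $i$-th term of either sum has norm at most $N\varrho_1^{j-1-i}(\tau\varrho_2)^i\|\phi_0\|$. Summing in $i$ gives the second estimate.
\end{proof}

\begin{lemma}\label{lemB}
For each $\varrho_1\in(0,\varrho)$ there are $\varepsilon,c>0$ such that, if $\sup_j\|S_j-S\|\le\varepsilon$ and $\phi_0\in H$, then $\|\phi_j\|\ge c\varrho_1^j\|\phi_0\|$ for all $j$.
\end{lemma}

\begin{proof}
Choose $\max\{\varrho_0,\varrho_1\}<\varrho'<\varrho''<\varrho$. Take equivalent norms $|\cdot|$ on $H$ and on $(I-\Pi)X$ such that $|S\phi|\ge\varrho''|\phi|$ on the first space and $|S\phi|\le\varrho'|\phi|$ on the second. If $|(I-\Pi)\phi_j|\le|\Pi\phi_j|$, then
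\[
|\Pi\phi_{j+1}|\ge(\varrho''-N\varepsilon)|\Pi\phi_j|,\qquad|(I-\Pi)\phi_{j+1}|\le(\varrho'+N\varepsilon)|\Pi\phi_j|.
\]
When $2N\varepsilon\le\varrho''-\varrho'$, induction shows that $|(I-\Pi)\phi_j|\le|\Pi\phi_j|$ and $|\Pi\phi_j|\ge\varrho_1^j|\phi_0|$ for all $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 607--694.

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BV} E. Bonnetier and M. Vogelius, \emph{An elliptic regularity result for a composite medium with ``touching'' fibers of circular cross-section}, SIAM J. Math. Anal. 31 (2000), 651--677.

\bibitem{CS} L. A. Caffarelli and U. Stefanelli, \emph{A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations}, Comm. Partial Differential Equations 33 (2008), 1216--1234.

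\bibitem{Co} C. V. Coffman, \emph{Asymptotic behavior of solutions of ordinary difference equations}, Trans. Amer. Math. Soc. 110 (1964), 22--51.

\bibitem{CM} T. H. Colding and W. P. Minicozzi II, \emph{Differentiability of the arrival time}, Comm. Pure Appl. Math. 69 (2016), 2349--2363.

\bibitem{DLX} H. Dong, H. Li, and L. Xu, \emph{Higher order parabolic systems with piecewise DMO and H\"older continuous coefficients}, arXiv preprint, 2024.

\bibitem{DX} H. Dong and L. Xu, \emph{Gradient estimates for divergence form parabolic systems}, arXiv:2005.08157.

\bibitem{FKNN} J. Fan, K. Kim, S. Nagayasu, and G. Nakamura, \emph{A gradient estimate for solutions to parabolic equations with discontinuous coefficients}, arXiv:1103.0832.

\bibitem{Fe} V. I. Feigin, \emph{On the smoothness of the solutions of boundary value problems for parabolic and degenerate elliptic equations}, Math. USSR-Sb. 11 (1970), 507--528.

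\bibitem{GS} M. Giaquinta and M. Struwe, \emph{On the partial regularity of weak solutions of nonlinear parabolic systems}, Math. Z. 179 (1982), 437--451.

\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Ke} R. B. Kellogg, \emph{On the Poisson equation with intersecting interfaces}, Applicable Anal. 4 (1975), 101--129.

\bibitem{KN} J. J. Kohn and L. Nirenberg, \emph{Degenerate elliptic-parabolic equations of second order}, Comm. Pure Appl. Math. 20 (1967), 797--872.

\bibitem{Ko} V. A. Kondrat'ev, \emph{Boundary value problems for parabolic equations in closed regions}, Trudy Moskov. Mat. Obshch. 15 (1966), 400--451.

\bibitem{Kr} N. V. Krylov, \emph{On parabolic equations in one space dimension}, Comm. Partial Differential Equations 41 (2016), 644--664.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

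\bibitem{LL} H. Li and Y. Y. Li, \emph{Gradient estimates for parabolic systems from composite material}, arXiv:1105.1437.

\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Estimates for elliptic systems from composite material}, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y. Y. Li and M. Vogelius, \emph{Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients}, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{OR1} M. A. Olshanskii and A. Reusken, \emph{Analysis of a finite element method for PDEs in evolving domains with topological changes}, arXiv:2504.14116.

\bibitem{OR2} M. A. Olshanskii and A. Reusken, \emph{Well-posedness of the heat equation in domains with topological transitions}, arXiv:2603.05403.

\bibitem{PS} L. C. Piccinini and S. Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa (3) 26 (1972), 391--402.

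\bibitem{Tr} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968), 205--226.

\end{thebibliography}

\end{document}
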